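\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\n}{\boldsymbol{\nu}}
\newcommand{\e}{\boldsymbol{\hat{e}}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}

\title[Spherical skyrmions with angular momentum]{An elementary construction of spherical skyrmions with angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

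\begin{document}

\begin{abstract}
We give a short proof of the theorem of Melcher and Sakellaris on non-equivariant skyrmions of prescribed angular momentum on a spherical ferromagnet. One explicit family of smooth fields provides both the energy bound and the excess of angular momentum. Compactness follows by tracking the topological charge of spherical caps, a function of one variable. No moving frames, gluing, second variations or concentration-compactness are needed.
\end{abstract}

\maketitle

\section{Introduction}
A thin spherical magnet with easy-normal anisotropy of strength $\kappa>0$ is modeled by fields $\m:\St\to\St$ with energy
\begin{equation}\label{eq:energy}
E(\m)=\frac12\int_{\St}\left[|\nabla\m|^2+\kappa\left(1-(\m\cdot\n)^2\right)\right]\ud\sigma ,
\end{equation}
where $\n(\y)=\y$ is the outer normal. The associated Landau-Lifshitz equation is
\begin{equation}\label{eq:LL}
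\del_t\m=\m\times\left[\Delta_{\St}\m+\kappa(\m\cdot\n)\n\right].
\end{equation}
Both are invariant under the joint rotations $\m_R(\y)=R\,\m(R^{-1}\y)$, $R\in\mathrm{SO}(3)$. A field is called equivariant if it is fixed by all joint rotations about some axis. In terms of the Jacobian $\omega(\m)$ of $\m$, the topological charge and the angular momentum are
\[
Q(\m)=\frac1{4\pi}\int_{\St}\omega(\m)\,\ud\sigma
\quad\text{and}\quad
\bs J(\m)=\int_{\St}\left[\m+\omega(\m)\,\n\right]\ud\sigma .
\]

For large $\kappa$ the energy is minimized by the hedgehogs $\pm\n$, which have charge $\pm1$ \cite{DSZ}. Kravchuk et al.\ \cite{Krav} discovered that curvature also stabilizes skyrmions of charge zero. Axisymmetric minimizers and saddle points in this class are studied in \cite{Schroeder} and \cite{GMM}, respectively. To obtain solutions without axial symmetry, Melcher and Sakellaris \cite{MS} introduced the functional $\bs J$ and the problem
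\begin{equation}\label{eq:inf}
\inf\{E(\m):\m\in H^1(\St;\St),\ Q(\m)=0,\ \bs J(\m)=\bs J_0\}.
\end{equation}
The purpose of this note is a simpler proof of their main result.

\begin{theorem}
Given $\kappa>0$, there is $\eps>0$ with the following property. Whenever $\bs J_0\in\R^3$ and $4\pi<|\bs J_0|<4\pi+\eps$, problem \eqref{eq:inf} has a minimizer. Every minimizer $\m$ is smooth, satisfies $E(\m)<8\pi$, and is not equivariant. It generates a jointly rotating solution $\m_{R(t)}$ of \eqref{eq:LL}, where $R(t)$ rotates about the axis of $\bs J_0$ with constant angular velocity.
\end{theorem}

We keep the overall strategy of \cite{MS}, which goes back to Brezis and Coron \cite{BC}: find a competitor below the threshold $8\pi$, and show that below it the constraints survive weak limits. In \cite{MS} the competitor is glued from a core and a tail in a moving frame, using estimates from \cite{Mel}. It is then localized and stretched, and the effect on $\bs J$ is computed from the Hessian. Weak limits are handled by the concentration-compactness theorems of \cite{BCL,Lions}.

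Here the competitors are given, in stereographic coordinates on domain and target, by the formula
\[
z\mapsto w\,e^{sw}\quad\text{with}\quad w=\frac{z}{1+\mu|z|^2}.
\]
The energy bound comes down to two elementary integrals, and $|\bs J|>4\pi$ holds for every $s>0$ by monotonicity (Lemma \ref{lemma:trial}). For compactness we use the signed area covered by a spherical cap. Modulo $4\pi$ it is determined by the boundary loop, while below the threshold it oscillates by less than $4\pi$ as the cap varies. This leaves no room for a defect in the limit (Lemma \ref{lemma:compact}).

Lemmas \ref{lemma:variation} and \ref{lemma:equivariant} are finite energy versions of observations in \cite{MS}, reproved here in the form that the multiplier rule requires. Smoothness, for which \cite{MS} refers to the theory of harmonic maps, is proved by a linear argument (Lemma \ref{lemma:regularity}). Beyond textbook analysis, the only result we quote is the density of smooth maps in $H^1(\St;\St)$. As in \cite{MS}, it is not asserted that the angular velocity is non-zero.

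\section{Notation and preliminaries}

\subsection*{Coordinates and rotations}
In terms of the azimuth $\chi$ and the height $h=y_3$, the area form of $\St$ is $\omega_{\St}=\ud\chi\wedge\ud h$. On $\St\setminus\{-\e_3\}$ it has the smooth primitive
\begin{equation}\label{eq:alpha}
\alpha=(1-h)\,\ud\chi=\frac{y_1\,\ud y_2-y_2\,\ud y_1}{1+y_3}.
\end{equation}
We also use the stereographic coordinate $z=x_1+\ii x_2=re^{\ii\chi}$, for which
\[
\y=\bs\Phi(z)=\frac{(2z,\,1-|z|^2)}{1+|z|^2}\in\C\times\R
\quad\text{and}\quad
\ud\sigma=\frac{4\,\ud x}{(1+r^2)^2}.
\]
The Jacobian is defined by $\m^*\omega_{\St}=\omega(\m)\,\omega_{\St}$. With derivatives taken along an oriented orthonormal basis, $\omega(\m)=\m\cdot(\del_1\m\times\del_2\m)$. Thus $|\omega(\m)|\le\frac12|\nabla\m|^2$, and $\omega:H^1(\St;\St)\to L^1$ is strongly continuous by dominated convergence. So are $E$, $Q$ and $\bs J$. By \cite[Section 4]{SU}, $C^\infty(\St;\St)$ is dense in $H^1(\St;\St)$. In particular $Q$ takes integer values. A change of variables gives
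\begin{equation}\label{eq:frame}
E(\m_R)=E(\m),\qquad Q(\m_R)=Q(\m),\qquad \bs J(\m_R)=R\bs J(\m).
\end{equation}
For $\bs a\in\R^3$ let $R_{\bs a}\in\mathrm{SO}(3)$ be the exponential of $\y\mapsto\bs a\times\y$. Then, in $L^2$,
\begin{equation}\label{eq:generator}
\frac{\ud}{\ud t}\,\m_{R_{t\bs a}}=(X_{\bs a}\m)_{R_{t\bs a}}
\quad\text{where}\quad
X_{\bs a}\m=\bs a\times\m-\del_{\bs a\times\y}\m .
\end{equation}
Hence $\m$ is equivariant if and only if $X_{\bs a}\m=0$ for some $\bs a\neq0$. For the vertical axis, $X_{\e_3}\m=\e_3\times\m-\del_\chi\m$.

\subsection*{Charge of spherical caps}
For $\m\in H^1(\St;\St)$ we set
\[
A_{\m}(h)=\int_{\{y_3>h\}}\omega(\m)\,\ud\sigma,\qquad -1\le h\le1 .
\]
This function is continuous, with $A_{\m}(1)=0$ and $A_{\m}(-1)=4\pi Q(\m)$. By Fubini's theorem its integral equals $\int_{\St}(1+y_3)\,\omega(\m)\,\ud\sigma$. Therefore
\begin{equation}\label{eq:J3}
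J_3(\m)=\int_{-1}^1\left(A_{\m}(h)+\int_0^{2\pi}m_3\,\ud\chi\right)\ud h
\quad\text{if}\quad Q(\m)=0 .
\end{equation}
The boundary circle $C_h=\{y_3=h\}$ of the cap is oriented by increasing $\chi$.

\section{Symmetry and variation of angular momentum}

We vary $\m\in H^1(\St;\St)$ by pointwise rotations $\m^{\bxi}(\y)=R_{\bxi(\y)}\m(\y)$, where $\bxi\in C^\infty(\St;\R^3)$. On any finite-dimensional space of such $\bxi$, the quantities $E$, $Q$ and $\bs J$ of $\m^{\bxi}$ are $C^1$ functions of $\bxi$, by differentiation under the integral sign. Being an integer, $Q(\m^{\bxi})$ is constant. We write $\delta$ for the derivative at $\bxi=0$, and sum over repeated indices $j=1,2$.

\begin{lemma}\label{lemma:variation}
For $\m\in H^1(\St;\St)$ and $\bs a\in\R^3$,
\begin{align*}
\delta E\langle\bxi\rangle&=\int_{\St}\left[\del_j\bxi\cdot(\m\times\del_j\m)-\kappa(\m\cdot\n)\,\bxi\cdot(\m\times\n)\right]\ud\sigma,\\
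\bs a\cdot\delta\bs J\langle\bxi\rangle&=-\int_{\St}\bxi\cdot X_{\bs a}\m\,\ud\sigma .
\end{align*}
\end{lemma}

\begin{proof}
The variation of $\m$ is $\bxi\times\m$, which gives the first formula. In the variation of $\omega(\m)$ the terms without derivatives of $\bxi$ cancel, as rotations preserve determinants. Since
\begin{equation}\label{eq:triple}
\m\cdot\big((\bs c\times\m)\times\bs v\big)=\bs c\cdot\bs v
\quad\text{for }\bs c\in\R^3\text{ and }\bs v\perp\m,
\end{equation}
the other terms add up to $\del_1\bxi\cdot\del_2\m-\del_2\bxi\cdot\del_1\m$, the density of $\sum_k\ud\xi_k\wedge\ud m_k$. By \eqref{eq:frame} and homogeneity we may take $\bs a=\e_3$. Integration by parts gives
\[
\int_{\St}h\,\ud\xi_k\wedge\ud m_k=-\int_{\St}\xi_k\,\ud h\wedge\ud m_k=\int_{\St}\xi_k\,\del_\chi m_k\,\ud\sigma .
\]
It remains to sum over $k$ and add the integral of $\delta m_3=-\bxi\cdot(\e_3\times\m)$.
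\end{proof}

\begin{lemma}\label{lemma:equivariant}
If $\m\in H^1(\St;\St)$ is equivariant and $Q(\m)=0$, then $|\bs J(\m)|\le4\pi$.
\end{lemma}

\begin{proof}
By \eqref{eq:frame} we may take $\e_3$ as the axis, and then $\bs J(\m)=J_3(\m)\e_3$. From $\del_\chi\m=\e_3\times\m$ we get $m_3=f(h)$ and, by \eqref{eq:triple},
\[
\omega(\m)=\m\cdot(\del_\chi\m\times\del_h\m)=f'(h).
\]
So $f'$ is integrable, $f$ is absolutely continuous on $[-1,1]$, and $A_{\m}=2\pi(f(1)-f)$. Now \eqref{eq:J3} reads $J_3(\m)=4\pi f(1)$, and $|f|\le1$.
\end{proof}

\section{Energy bound and holomorphic distortion}

For $\mu>0$ the complex function
\[
w=\frac{z}{1+\mu|z|^2}=\frac{y_1+\ii y_2}{1+y_3+\mu(1-y_3)}
\]
is smooth on all of $\St$. The fields
\[
\m_s=\bs\Phi(we^{sw}),\qquad s\ge0,
\]
are therefore smooth in $(s,\y)$. They omit the value $-\e_3$, so $Q(\m_s)=0$. The field $\m_0$ is equivariant; for small $\mu$ it is a hedgehog with a skyrmion at the south pole. A similar field, corresponding up to scaling to $\mu<0$, serves as a competitor for $\alpha$-harmonic maps in \cite{LMM}.

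\begin{lemma}\label{lemma:trial}
For all $\mu>0$ and $s>0$,
\[
E(\m_0)\le\frac{8\pi}{1+2\mu}+4\pi^2\kappa\,\mu^{3/2}
\quad\text{and}\quad
J_3(\m_s)>4\pi .
\]
\end{lemma}

\begin{proof}
Let $q=1+\mu r^2$, so that $|w|=r/q$ and $\del_zw=q^{-2}$. With respect to $\ud x$, the Dirichlet density and the Jacobian of $\m_0$ are $4(|\del_zw|^2\pm|\del_{\bar z}w|^2)/(1+|w|^2)^2$. We add them, as in \cite{BP}, and use $Q(\m_0)=0$:
\[
\frac12\int_{\St}|\nabla\m_0|^2\,\ud\sigma
=\int_{\R^2}\frac{8\,\ud x}{(q^2+r^2)^2}
\le\int_{\R^2}\frac{8\,\ud x}{(1+(1+2\mu)r^2)^2}=\frac{8\pi}{1+2\mu}.
\]
The formula for the chordal distance and $q^2+r^2\ge2qr$ give
\[
|\m_0-\n|^2=\frac{4|w-z|^2}{(1+|w|^2)(1+r^2)}
=\frac{4\mu^2r^6}{(q^2+r^2)(1+r^2)}\le\frac{2\mu^2(1+r^2)^2}{qr}.
\]
Since $1-(\m_0\cdot\n)^2\le|\m_0-\n|^2$, the anisotropy energy is at most
\[
\frac\kappa2\int_{\R^2}\frac{8\mu^2}{qr}\,\ud x=8\pi\kappa\mu^2\int_0^\infty\frac{\ud r}{1+\mu r^2}=4\pi^2\kappa\,\mu^{3/2}.
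\]

We turn to $J_3$. On $C_h$, $|h|<1$, we have $w=\rho e^{\ii\chi}$ with $\rho=\rho(h)>0$. Thus $we^{sw}$ has modulus $\rho e^{s\rho\cos\chi}$ and argument $\chi+s\rho\sin\chi$. Put $F=1-\m_s\cdot\e_3$. By \eqref{eq:alpha} and Stokes' theorem,
\[
A_{\m_s}(h)=\int_{C_h}\m_s^*\alpha=\int_0^{2\pi}F\,(1+s\rho\cos\chi)\,\ud\chi ,
\]
and \eqref{eq:J3} becomes
\[
J_3(\m_s)=4\pi+s\int_{-1}^1\rho\int_0^{2\pi}F\cos\chi\,\ud\chi\,\ud h .
\]
Now $F$ is a strictly increasing function of $|we^{sw}|$, hence of $\cos\chi$ when $h$ is fixed. Pairing $\chi$ with $\chi+\pi$ shows that the inner integral is positive.
\end{proof}

\begin{corollary}\label{cor:threshold}
Given $\kappa>0$, there is $\eps>0$ such that \eqref{eq:inf} has a competitor of energy less than $8\pi$ whenever $4\pi<|\bs J_0|<4\pi+\eps$.
\end{corollary}

\begin{proof}
The bound in Lemma \ref{lemma:trial} is $8\pi-16\pi\mu+O(\mu^{3/2})$. Fix $\mu$ with $E(\m_0)<8\pi$, and then $s_0>0$ with $E(\m_s)<8\pi$ for $0\le s\le s_0$. Let $\eps=|\bs J(\m_{s_0})|-4\pi>0$. Since $|\bs J(\m_0)|\le4\pi$ by Lemma \ref{lemma:equivariant}, some $s\in(0,s_0)$ satisfies $|\bs J(\m_s)|=|\bs J_0|$. By \eqref{eq:frame}, a joint rotation of $\m_s$ is the required competitor.
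\end{proof}

\section{Compactness and attainment}

The first lemma of this section yields a minimizer, and the second its regularity.

\begin{lemma}\label{lemma:compact}
Let $\m_n\weak\m$ weakly in $H^1(\St;\St)$, with $Q(\m_n)=0$, $\bs J(\m_n)\to\bs J_0$ and $\limsup_nE(\m_n)<8\pi$. Then $Q(\m)=0$ and $\bs J(\m)=\bs J_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:frame} it suffices to treat $Q$ and $J_3$. By density we may assume that the $\m_n$ are smooth, and we may choose smooth $\bs v_n:\St\to\St$ with $\bs v_n\to\m$ strongly in $H^1$. Then $A_{\bs v_n}\to A_{\m}$ uniformly. After passing to subsequences, $\m_n$ and $\bs v_n$ converge to $\m$ almost everywhere, and $E(\m_n)\le c<8\pi$.

The functions $A_{\m_n}$ vanish at $1$ and have total variation at most $c$. By Helly's selection theorem we may assume that they converge at every point. We write the limit as $A_{\m}+D$. Since $\omega(\m_n)$ has mean zero, its positive and negative parts each have integral at most $c/2$. Hence $|A_{\m_n}(h)-A_{\m_n}(h')|\le c/2<4\pi$ for all $h,h'$. As $A_{\m}$ is uniformly continuous, there is $\tau>0$ with
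\begin{equation}\label{eq:nojump}
|D(h)-D(h')|<4\pi\quad\text{for}\quad|h-h'|<\tau .
\end{equation}

We claim that $D(h)\in4\pi\Z$ for almost every $h$. By Fubini's theorem and Fatou's lemma, for almost every $h$ both sequences converge to $\m$ almost everywhere on $C_h$, and
\[
\liminf_{n\to\infty}\int_{C_h}\left(|\del_\chi\m_n|^2+|\del_\chi\bs v_n|^2\right)\ud\chi<\infty .
\]
Along a subsequence depending on $h$, both then converge to the same loop $\gamma$, uniformly and weakly in $H^1(C_h)$. This loop has finite length, so it omits a point $\bs p\in\St$. Rotating \eqref{eq:alpha} gives a primitive $\alpha_{\bs p}$ of $\omega_{\St}$ on $\St\setminus\{\bs p\}$. Every smooth $\bs u:\St\to\St$ with $\bs p\notin\bs u(C_h)$ satisfies the classical degree formula
\begin{equation}\label{eq:degree}
A_{\bs u}(h)-\int_{C_h}\bs u^*\alpha_{\bs p}=4\pi\deg\left(\bs u,\{y_3>h\},\bs p\right)\in4\pi\Z .
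\end{equation}
(Cut off $\alpha_{\bs p}$ in a small disc about $\bs p$ to get a smooth form $\beta$. The left side is the integral of $\bs u^*(\omega_{\St}-\ud\beta)$ over the cap, and $\omega_{\St}-\ud\beta$ is supported in the disc and has integral $4\pi$.) Apply \eqref{eq:degree} to $\m_n$ and $\bs v_n$ for large $n$ in the subsequence, and subtract. Both line integrals tend to $\int_{C_h}\gamma^*\alpha_{\bs p}$, because the coefficients converge uniformly and the derivatives weakly. The claim follows.

The set $G=\{h:D(h)\in4\pi\Z\}$ thus has full measure in $[-1,1]$. It contains both endpoints, since $D(1)=0$ and $D(-1)=-4\pi Q(\m)$. Every point of $G$ is reached from $1$ by finitely many steps in $G$ shorter than $\tau$, so \eqref{eq:nojump} forces $D=0$ on $G$. Hence $Q(\m)=0$, and dominated convergence in \eqref{eq:J3} gives $J_3(\m_n)\to J_3(\m)$.
\end{proof}

The next lemma rests on the divergence structure that underlies H\'elein's regularity theorem for harmonic maps into spheres \cite{Helein}. Its proof uses a duality device familiar from linear equations with drift, compare \cite{Filonov}.

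\begin{lemma}\label{lemma:regularity}
Let $B\subset\R^2$ be the unit disc, $\m\in H^1(B;\St)$ and $\bs b_j=\m\times\del_j\m$. If the distribution $\bs g=\del_j\bs b_j$ belongs to $L^2(B)$, then $\m\in W^{1,6}_{\rm loc}(B)$ and
\begin{equation}\label{eq:harmonic}
\Delta\m=\bs b_j\times\del_j\m+\bs g\times\m=-|\nabla\m|^2\m+\bs g\times\m .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:harmonic} is the divergence of the identity $\del_j\m=\bs b_j\times\m$. After rescaling a small disc about any given point to $B$, we may assume that $\bs b_j$ and $\bs g$ are as small in $L^2$ as we wish. The Laplacian is an isomorphism from $W=W^{2,3/2}\cap W^{1,3/2}_0(B;\R^3)$ onto $L^{3/2}(B;\R^3)$, see \cite[Theorem 9.15]{GT}, and $W\hookrightarrow W_0^{1,6}\hookrightarrow L^\infty$. By H\"older's inequality,
\[
T\bs u=\Delta\bs u-\bs b_j\times\del_j\bs u-\tfrac12\,\bs g\times\bs u
\]
is a small perturbation of $\Delta$, so $T:W\to L^{3/2}$ is an isomorphism too.

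By \eqref{eq:harmonic}, $T\m=\frac12\bs g\times\m$, and hence $T(\eta\m)\in L^2$ for $\eta\in C_c^\infty(B)$. Choose $\bs v\in W$ with $T\bs v=T(\eta\m)$. Then $\bs u=\eta\m-\bs v\in H_0^1\cap L^\infty$ solves $T\bs u=0$ in distributions. By density this equation may be tested with any $\bs\phi\in W\subset W_0^{1,6}$. Subtracting the result from $\int_B\bs u\cdot T\bs\phi\,\ud x$ leaves
\[
\int_B\bs u\cdot T\bs\phi\,\ud x=\int_B\left[\bs b_j\cdot\del_j(\bs u\times\bs\phi)+\bs g\cdot(\bs u\times\bs\phi)\right]\ud x=0,
\]
because $\bs u\times\bs\phi\in H_0^1$ and $\bs g=\del_j\bs b_j$. Since $T$ is onto, $\bs u=0$. Thus $\eta\m\in W^{1,6}$.
\end{proof}

\subsection*{Proof of the Theorem}
Take $\eps$ from Corollary \ref{cor:threshold}, so that the infimum \eqref{eq:inf} is less than $8\pi$. A minimizing sequence has a weakly convergent subsequence in $H^1(\St;\St)$. Its limit satisfies the constraints by Lemma \ref{lemma:compact}, and is a minimizer by weak lower semicontinuity of $E$.

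Let $\m$ be any minimizer. Since $|\bs J_0|>4\pi$, Lemma \ref{lemma:equivariant} shows that $\m$ is not equivariant. The linear map $\bxi\mapsto(\delta E\langle\bxi\rangle,\delta\bs J\langle\bxi\rangle)\in\R^4$ is not onto. Otherwise the inverse function theorem, on a four-dimensional space of fields $\bxi$, would give some $\m^{\bxi}$ with the same $Q$ and $\bs J$ and less energy. Hence $a_0\,\delta E=\bs a\cdot\delta\bs J$ for some $(a_0,\bs a)\neq0$. If $a_0=0$, then $X_{\bs a}\m=0$ by Lemma \ref{lemma:variation}, and $\m$ would be equivariant. So we may take $a_0=1$, and Lemma \ref{lemma:variation} gives
\begin{equation}\label{eq:EL}
\div_{\St}(\m\times\nabla\m)+\kappa(\m\cdot\n)\,\m\times\n=X_{\bs a}\m
\end{equation}
in the sense of distributions.

In any stereographic chart, Lemma \ref{lemma:regularity} now applies with
\[
\bs g=\frac{4}{(1+r^2)^2}\left(X_{\bs a}\m-\kappa(\m\cdot\n)\,\m\times\n\right).
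\]
It shows that the right side of \eqref{eq:harmonic} is locally in $L^3$, so $\m\in W^{2,3}_{\rm loc}\subset C^{1,1/3}_{\rm loc}$. That right side is a smooth function of $(x,\m,\nabla\m)$, and iterating the Schauder estimates gives $\m\in C^\infty$.

The left side of \eqref{eq:EL} is the right side of \eqref{eq:LL}, which commutes with joint rotations. By \eqref{eq:generator}, $\m_{R(t)}$ therefore solves \eqref{eq:LL} for $R(t)=R_{t\bs a}$.

To identify the axis, let $\bs c\in\R^3$ and $\bxi=\m\times X_{\bs c}\m$. Then $\bxi\times\m=X_{\bs c}\m$, so the smooth variations $\m^{t\bxi}$ and $\m_{R_{t\bs c}}$ agree to first order. By \eqref{eq:frame}, $\delta E\langle\bxi\rangle=0$ and $\delta\bs J\langle\bxi\rangle=\bs c\times\bs J_0$. Thus $\bs a\cdot(\bs c\times\bs J_0)=0$ for every $\bs c$, and $\bs a$ is a multiple of $\bs J_0$. \qed

\begin{thebibliography}{99}

\bibitem{BP}
{\sc Belavin, A.~A., and Polyakov, A.~M.}
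Metastable states of two-dimensional isotropic ferromagnets.
{\em JETP Lett. 22} (1975), 245--247.

\bibitem{BC}
{\sc Brezis, H., and Coron, J.-M.}
Large solutions for harmonic maps in two dimensions.
{\em Comm. Math. Phys. 92} (1983), 203--215.

\bibitem{BCL}
{\sc Brezis, H., Coron, J.-M., and Lieb, E.~H.}
Harmonic maps with defects.
{\em Comm. Math. Phys. 107} (1986), 649--705.

\bibitem{DSZ}
{\sc Di~Fratta, G., Slastikov, V., and Zarnescu, A.}
On a sharp Poincar\'e-type inequality on the 2-sphere and its application in micromagnetics.
{\em SIAM J. Math. Anal. 51} (2019), 3373--3387.

\bibitem{Filonov}
{\sc Filonov, N.}
On the regularity of solutions to the equation $-\Delta u+b\cdot\nabla u=0$.
{\em J. Math. Sci. 195} (2013), 98--108.

\bibitem{GT}
{\sc Gilbarg, D., and Trudinger, N.~S.}
{\em Elliptic Partial Differential Equations of Second Order}, 2nd ed.
Springer, 1983.

\bibitem{GMM}
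{\sc Gustafson, S., Meinert, D., and Melcher, C.}
Saddle point configurations for spherical ferromagnets.
arXiv:2509.05159 (2025).

\bibitem{Helein}
{\sc H\'elein, F.}
{\em Harmonic Maps, Conservation Laws and Moving Frames}, 2nd ed.
Cambridge University Press, 2002.

\bibitem{Krav}
{\sc Kravchuk, V.~P., R\"o{\ss}ler, U.~K., Volkov, O.~M., Sheka, D.~D., van~den Brink, J., Makarov, D., Fuchs, H., Fangohr, H., and Gaididei, Y.}
Topologically stable magnetization states on a spherical shell: Curvature-stabilized skyrmions.
{\em Phys. Rev. B 94} (2016), 144402.

\bibitem{LMM}
{\sc Lamm, T., Malchiodi, A., and Micallef, M.}
A gap theorem for $\alpha$-harmonic maps between two-spheres.
arXiv:1903.10217 (2019).

\bibitem{Lions}
{\sc Lions, P.-L.}
The concentration-compactness principle in the calculus of variations. The limit case, part 2.
{\em Rev. Mat. Iberoamericana 1}, 2 (1985), 45--121.

\bibitem{Mel}
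{\sc Melcher, C.}
Chiral skyrmions in the plane.
{\em Proc. R. Soc. A 470} (2014), 20140394.

\bibitem{MS}
{\sc Melcher, C., and Sakellaris, Z.~N.}
Curvature-stabilized skyrmions with angular momentum.
{\em Lett. Math. Phys. 109} (2019), 2291--2304. arXiv:1902.04881.

\bibitem{SU}
{\sc Schoen, R., and Uhlenbeck, K.}
Boundary regularity and the Dirichlet problem for harmonic maps.
{\em J. Differential Geom. 18} (1983), 253--268.

\bibitem{Schroeder}
{\sc Schroeder, H.}
{\em Symmetry of Skyrmions on the Sphere}.
Dissertation, RWTH Aachen University, 2024.

\end{thebibliography}

\end{document}
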